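\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\rSP}{\overline{\mathrm{SP}}{}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sh}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
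\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\title[Stable homotopy type of configuration spaces of punctured surfaces]{Stable homotopy type of configuration spaces of punctured surfaces\\ with application to Morava $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, at every odd prime $p$, the homotopy type of the labeled configuration spectrum $B_k(M;\Sph^r)$ for all $k$, all $r$, and all punctured orientable surfaces $M$. It is a sum of spheres and suspensions of Brown--Gitler spectra, with explicit multiplicities governed by tilting modules for $SL_2$ in characteristic $p$. This extends to arbitrary genus the classical description of the stable homotopy type of the braid groups. It reduces the computation of any $p$-local homology theory on these spectra to the case of the plane. As an application, we give a closed formula for the Morava $K$-theory of the braid groups of punctured surfaces, at all heights and for any number of strands. The case $k=p$ was computed by Brantner--Hahn--Knudsen.
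\end{abstract}
\maketitle

\section{Introduction}
To a manifold $M$ and a spectrum $X$ one attaches the labeled configuration spectra
$$B_k(M;X):=\Sigma^\infty_+\Conf_k(M)\otimes_{h\mathfrak S_k}X^{\otimes k}.$$
They occur as stable summands of mapping spaces \cite{bod}, and $B_k(M;\Sph^0)$ is the suspension spectrum of the unordered configuration space $B_k(M)$. Knudsen \cite{knudsen} expressed their sum as the bar construction of a spectral Lie algebra. The resulting spectral sequence was studied by Brantner--Hahn--Knudsen \cite{bhk} in Morava $E$-theory and by Zhang \cite{zhang} in mod $p$ homology. In both works, a central example is the orientable surface $\Sigma_{g,b}$ of genus $g$ with $b$ punctures, for $b=1$. The following is known about this example.
\begin{itemize}
\item The rational and mod $2$ homology of $B_k(\Sigma_{g,1})$ are classical \cite{bc,bct}. Zhang \cite{zhang} treats arbitrary labels for $k\leq 3$.
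\item For $p$ odd, Brantner--Hahn--Knudsen \cite{bhk} computed the Morava $E$-theory and $K$-theory for $k=p$, and deduced the mod $p$ homology. Chen--Zhang \cite{cz} gave a direct computation of the latter for $k\leq p$.
\item Bianchi--Stavrou \cite{bs} computed the odd primary homology of $B_k(\Sigma_{g,1})$ for all $k$ by cellular methods. They raise the question whether such methods can reach other cohomology theories.
\end{itemize}

One would like an answer that involves neither a choice of homology theory nor a bound on $k$, namely the stable homotopy type. For the plane this is provided by the work of Brown--Peterson \cite{bp} at the prime $2$, and of R.~Cohen \cite{rcohen} and Hunter--Kuhn \cite{hk} at odd primes. For $p$ odd, the building blocks are the $p$-local spectra
$$\BG(j):=\Sigma^{-2j(p-1)}B_{pj}(\R^2;\Sph^1),\qquad j\geq 0,$$
which are Brown--Gitler spectra. Here $\BG(0)$ is the sphere and $\BG(1)$ is the mod $p$ Moore spectrum. We show that no other building blocks appear in any genus.

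The multiplicities are described as follows. Let $\cN$ be the set of integers $N=ap^i$ with $1\leq a<p$ and $i\geq 0$. For such an $N$, set $q_N=p^i$ and $[N]=(t^N-t^{-N})/(t-t^{-1})$. By division with remainder (Lemma \ref{basis}), there is a unique expression
\begin{equation}\label{PN}
(t+2+t^{-1})^g=\sum_{N\in\cN}[N]\,P_N(t)
\end{equation}
in which $P_N\in\Z[t^{\pm1}]$ is invariant under $t\mapsto t^{-1}$ and has degree less than $q_N$. Only $N\leq g+1$ contribute.

\begin{theorem}\label{main}
Let $p$ be an odd prime, $g,k\geq 0$, $b\geq 1$ and $r\in\Z$.
\begin{enumerate}
\item If $r$ is even, there is a $p$-local equivalence
$$B_k(\Sigma_{g,b};\Sph^r)\simeq\bigoplus_{w\leq k}\ \bigoplus_{j\geq 0}\ \bigoplus_{\epsilon\in\{0,1\}}\Big(\Sigma^{rk+w-2j-\epsilon}\,\BG(j)\Big)^{\oplus m(w,j,\epsilon)},$$
where the nonnegative integers $m(w,j,\epsilon)$ are given by
$$\sum_w m(w,j,\epsilon)\,t^w=\frac{t^{g+1}}{(1-t)^{b-1}(1-t^2)^{2g}}\sum_{N\in\cN}P_N(t)\,t^{(2\epsilon-1)N+2pq_Nj}.$$
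\item If $r$ is odd, there is a $p$-local equivalence
$$B_k(\Sigma_{g,b};\Sph^r)\simeq\bigoplus_{j\geq 0}\ \bigoplus_{\epsilon\in\{0,1\}}\Big(\Sigma^{rk+k-2j-\epsilon}\,\BG(j)\Big)^{\oplus n(k-pj-\epsilon)},$$
where $n(i)$ is the coefficient of $t^i$ in $(1-t)^{-(2g+b-1)}$.
\end{enumerate}
\end{theorem}

Part (2) is a straightforward stable refinement of the decomposition of B\"odigheimer--Cohen--Taylor \cite{bct}. The substance of the theorem is part (1), which contains the unlabeled case $r=0$.

The difficulty in passing from homology to stable homotopy is to control attaching maps that homology does not see. We start from Randal-Williams' presentation of compactified configuration spaces as a commutative monoid \cite{rw}. It reduces the problem to computing the derived indecomposables $\Sph\otimes_{\bG}\bL$ of a finite module $\bL$ over a spherical divided power algebra $\bG$ (Proposition \ref{reduction}). This step lifts to spectra a reduction made in homology by Bianchi--Stavrou \cite[Theorem B]{bs}.

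We then combine two observations. First, the homology of $\bL$ is a tilting module for $SL_2$, and such modules are rigid: a lift to a $\bG$-module is determined by its character (Corollary \ref{rigid}). So we may replace $\bL$ by any combination of modules with the same character. Second, the characters have a basis realized by modules whose derived indecomposables can be found using a James--Hopf map and congruences between weights (Propositions \ref{truncation} and \ref{window}).

\medskip
\noindent\textbf{Application to Morava $K$-theory.}
Theorem \ref{main} expresses any $p$-local homology or cohomology theory of $B_k(\Sigma_{g,b})$, together with its stable operations, in terms of its values on Brown--Gitler spectra. For instance, it determines $H^*(B_k(\Sigma_{g,b});\Fp)$ as a module over the Steenrod algebra. Combined with Yamaguchi's computation for the plane \cite{yam}, it gives the following.

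\begin{corollary}[Corollary \ref{morava}]
Let $p$ be odd, $h\geq 1$ and $b\geq 1$. Then
$$\sum_{k\geq 0}\dim_{K(h)_*}K(h)_*\big(B_k(\Sigma_{g,b})\big)\,t^k=\frac{t^{g+1}}{(1-t)^{b}(1-t^2)^{2g}}\sum_{N\in\cN}(t^N+t^{-N})P_N(t)\prod_{i=1}^h\frac{1+t^{2q_Np^i}}{1-t^{2q_Np^i}}.$$
\end{corollary}

We also obtain stable splittings of the based mapping spaces from a closed surface to a sphere of dimension at least three (Corollary \ref{mapping}), and of the configuration spaces of $k$ points in the closed torus when $p\nmid k$ (Corollary \ref{torus}).

\begin{remark}
We do not treat the prime $2$, labels other than spheres, or configuration spaces of closed surfaces beyond Corollary \ref{torus}. For recent work on the ordinary homology in the case of the closed torus, see Idrissi--Roca i Lucio \cite{ir}.
\end{remark}

\subsection{Outline}
In Section \ref{prelim}, we recall what we need about Brown--Gitler spectra, commutative monoids and tilting modules, and we prove a periodicity statement for labels.

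In Section \ref{modules}, we compute the derived indecomposables of every pure $\bG$-module with tilting homology.

In Section \ref{surfaces}, we apply this to surfaces and prove Theorem \ref{main}.

In Section \ref{applications}, we deduce the applications and work out examples.

\subsection{Conventions}
Throughout, $p$ is an odd prime. All spectra are $p$-local, and a finite spectrum means the localization of a finite spectrum. Homology has coefficients in $\Fp$ unless stated otherwise. We write $\D$ for Spanier--Whitehead duality.

A \emph{weighted spectrum} $X$ is a family of spectra $X(w)$, $w\in\Z$, that vanishes for $w\ll 0$. Tensor products are formed by Day convolution. A spectrum or pointed space $Y$ placed in weight $w$ is denoted by $Y[w]$. We set
$$X\sh{w}:=X\otimes\Sph^w[w],\qquad X^\vee(w):=\Sigma^{2w}\,\D X(w).$$
All weighted spectra that we dualize are finite in each weight. For these we have $(X\otimes Y)^\vee\simeq X^\vee\otimes Y^\vee$ and $(X\sh w)^\vee\simeq X^\vee\sh w$.

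We call $X$ \emph{pure} if each $X(w)$ is a finite sum of copies of $\Sph^w$. In this case $X^\vee\simeq X$, and the \emph{character} of $X$ is $\sum_w\dim H_w(X(w))\,t^w$. We call $X$ \emph{bounded} if $X(w)=0$ for all but finitely many $w$. Relative tensor products of spectra are derived.

\section{Preliminaries}\label{prelim}

\subsection{Brown--Gitler spectra}
By F.~Cohen \cite[III]{clm}, there is an isomorphism of algebras
\begin{equation}\label{plane}
\bigoplus_{l\geq 0}H_*(B_l(\R^2;\Sph^1))\cong\Lambda(x_0,x_1,\ldots)\otimes\Fp[y_1,y_2,\ldots],
\end{equation}
where $x_i$ and $y_i$ have weight $p^i$ and degrees $2p^i-1$ and $2p^i-2$. The class $x_0$ is spherical, and multiplication by it is an isomorphism from weight $pj$ to weight $pj+1$. Hence
\begin{equation}\label{planesplit}
B_l(\R^2;\Sph^1)\simeq\begin{cases}\Sigma^{2l-2j-\epsilon}\,\BG(j)&\text{if }l=pj+\epsilon\text{ with }\epsilon\in\{0,1\},\\ 0&\text{otherwise.}\end{cases}
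\end{equation}
The spectrum $\BG(j)$ is finite, and its bottom class $y_1^j$ lies in degree $0$. From its identification with a Brown--Gitler spectrum \cite{rcohen,hk}, we use only that $H^*(\BG(j))$ is a cyclic module over the Steenrod algebra.

\begin{lemma}\label{KS}
A retract of a finite sum of suspensions of the spectra $\BG(j)$ is again such a sum. The number of summands in each equivalence class is an invariant of such a sum.
\end{lemma}
\begin{proof}
By cyclicity, an endomorphism of $\BG(j)$ that is nonzero on $H^0\cong\Fp$ is surjective on cohomology. It is therefore bijective on cohomology, and so is an equivalence. Thus $\BG(j)$ has a local endomorphism ring. Idempotents split in the stable homotopy category, so the Krull--Schmidt theorem applies.
\end{proof}

\subsection{Configuration spaces as commutative monoids}
For a pointed CW complex $Y$, let $\rSP^k(Y)=Y^{\wedge k}/\mathfrak S_k$ be the strict quotient. If $Y=M^+$ is a one-point compactification, then $\rSP^k(Y)$ is the one-point compactification of $\SP^k(M)=M^k/\mathfrak S_k$. In particular $\rSP^k(S^2)\cong S^{2k}$, since $\SP^k(\mathbb C)$ is the space of monic polynomials of degree $k$. For $k\geq 2$ the space $\rSP^k(S^1)$ is contractible, since $\SP^k(\R)$ is a closed half-space.

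\begin{construction}
For $w\geq 1$, let $\Com(Y[w])$ be the free strictly commutative monoid on $Y[w]$ in weighted pointed spaces under the smash product. It consists of $\rSP^k(Y)$ in weight $kw$. Its suspension spectrum is an augmented weighted $\mathbb E_\infty$-ring, denoted by $\bP(Y[w])$.

For $d\geq 0$, form the quotient monoid of $\Com((Y\wedge S^d)[1])$ in which a tuple is identified with the base point whenever two of its entries have the same coordinate in $Y$. Denote its suspension spectrum by $\bC(Y;d)$, and set $\bC(Y)=\bC(Y;0)$.
\end{construction}

If $A$ is a strictly commutative monoid, a pointed map $Y\to A(w)$ extends to a ring map $\bP(Y[w])\to\Sigma^\infty A$. Homotopic maps extend to homotopic ring maps.

\begin{lemma}\label{colimits}
The functors $\bP(-[w])$ and $\bC(-;d)$, from the $\infty$-category of pointed spaces to that of weighted $\mathbb E_\infty$-rings, preserve colimits. The quotient map $\bP((Y\wedge S^1)[1])\to\bC(Y;1)$ is an equivalence.
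\end{lemma}
\begin{proof}
Both constructions commute with filtered colimits of pointed sets and with the geometric realization of pointed simplicial sets. They take wedges of finite pointed sets to tensor products. Hence they are the sifted colimit preserving extensions of coproduct preserving functors on finite pointed sets, and so preserve all colimits \cite[Proposition 5.5.8.15]{lurie}.

It therefore suffices to check the last assertion for $Y=S^0$. There it says that $\rSP^k(S^1)$ is contractible for $k\geq2$.
\end{proof}

In particular, a cofiber sequence $Y\to Y'\to Y''$ gives $\bP(Y''[w])\simeq\bP(Y'[w])\otimes_{\bP(Y[w])}\Sph$, and likewise for $\bC(-;d)$.

\begin{theorem}\cite[Theorem 1.1]{rw}\label{presentation}
Let $M$ be the interior of a connected compact manifold with boundary. There is an equivalence
$$\bC(M^+)\simeq\bP(M^+[1])\otimes_{\bP(M^+[2])}\Sph,$$
where $\bP(M^+[2])\to\bP(M^+[1])$ extends the diagonal $\Delta\colon M^+\to\rSP^2(M^+)$.
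\end{theorem}

\subsection{Duality and periodicity}
Let $\xi$ be the vector bundle over $B_k(M)$ associated to the permutation representation $\R^k$. Then $B_k(M;\Sph^r)$ is the Thom spectrum of $r\xi$. The order of $\xi$ for surfaces was studied by Cohen--Cohen--Mann--Milgram \cite{ccmm}. We need a version for symmetric products.

\begin{lemma}\label{tangent}
The stable spherical fibration of the tangent bundle of $\SP^k(\Sigma_{g,1})$ is $p$-locally trivial.
\end{lemma}
\begin{proof}
Write $M=\Sigma_{g,1}$ as the complement of a point in a compact Riemann surface, so that $\SP^k(M)$ is a smooth variety. Suppose first that $k\geq 2g$. By Riemann--Roch, the Abel--Jacobi map makes $\SP^k(M)$ a bundle of affine spaces over the Jacobian. So $\SP^k(M)$ is aspherical with fundamental group $H_1(M;\Z)$.

Choose disjoint open subsets $M_1,\ldots,M_g,U_1,\ldots,U_{k-2g}$ of $M$, where the $U_l$ are discs and the $M_i$ are once-punctured tori with $H_1(M;\Z)=\bigoplus_i H_1(M_i;\Z)$. The open embedding
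$$\prod_i\SP^2(M_i)\times\prod_lU_l\longrightarrow\SP^k(M)$$
is a map of aspherical spaces that is bijective on $\pi_1$, hence a homotopy equivalence. The tangent bundle of the source is a sum of trivial bundles and oriented bundles pulled back from the spaces $\SP^2(M_i)\simeq S^1\times S^1$. Since $p$ is odd, we have $\pi_1\Sph=0$. Thus an oriented stable spherical fibration over a $2$-complex is $p$-locally trivial, and the claim follows.

For $k<2g$, let $M'\subset M$ be the complement of a closed disc around the puncture. The open embedding $\SP^k(M')\to\SP^k(M)$ is a homotopy equivalence. The product of $\SP^k(M')$ with $2g-k$ discs is an open subset of $\SP^{2g}(M)$, so the previous case applies.
\end{proof}

\begin{proposition}\label{duality}
Let $M=\Sigma_{g,b}$ with $b\geq 1$. For $r\in\Z$ and $d\geq 0$, there are equivalences
$$B_k(M;\Sph^{r+2})\simeq\Sigma^{2k}B_k(M;\Sph^r),\qquad \D\big(\bC(M^+;d)(k)\big)\simeq B_k(M;\Sph^{-d-2}).$$
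In particular, $\bC(M^+)^\vee(k)\simeq\Sigma^\infty_+B_k(M)$.
\end{proposition}
\begin{proof}
As $M$ is parallelizable, the tangent bundle of $B_k(M)$ is $2\xi$. Since $B_k(M)$ is open in $\SP^k(\Sigma_{g,1})$, Lemma \ref{tangent} gives the first equivalence.

Let $U$ be the total space of $d\xi$. It is the interior of a compact manifold with boundary, its tangent bundle is $(d+2)\xi$, and $\bC(M^+;d)(k)=\Sigma^\infty U^+$. The second equivalence is Atiyah duality $\D(U^+)\simeq U^{-TU}$ \cite{atiyah}.
\end{proof}

\subsection{Tilting modules}
Let $\Gamma$ be the divided power Hopf algebra over $\Fp$ on a class of weight $2$, with basis $\gamma_0,\gamma_1,\ldots$. A finite-dimensional representation of the algebraic group $G=SL_2$ over $\Fp$ is a weighted $\Gamma$-module, on which $\gamma_j$ acts as the $j$th divided power of the raising operator. This is compatible with tensor products.

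The Weyl module $W_N$ of dimension $N$ has character $[N]$. As a $\Gamma$-module, it is $\Gamma/(\gamma_j: j\geq N)$, with its generator placed in weight $1-N$. A representation is \emph{tilting} if both it and its dual admit filtrations by Weyl modules. We call a weighted $\Gamma$-module tilting if it underlies a tilting representation. Note that its weights are then symmetric about zero.

Below, $\Ext_\Gamma$ is formed in weighted modules and weight preserving maps.

\begin{proposition}\cite{jantzen}\label{tilting}
\begin{enumerate}
\item Sums and tensor products of tilting modules are tilting. Tilting modules with the same character are isomorphic.
\item If $T$ and $T'$ are tilting, then $\Ext^s_\Gamma(T,T')=0$ for $s>0$.
\item If $N\in\cN$, then $W_N$ is tilting.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is \cite[II.4.21 and II.E.6]{jantzen}.

For (2), note that $\Gamma$ is dual to the coordinate ring of the unipotent radical of a Borel subgroup $B\subset G$. Taking weight zero amounts to taking invariants of the torus, so $\Ext_\Gamma(T,T')=\Ext_B(T,T')$. This agrees with $\Ext_G(T,T')$ by \cite[II.4.7]{jantzen}, which vanishes in positive degrees by \cite[II.4.13]{jantzen}.

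For (3), let $N=ap^i$. The base $p$ digits of $N-1$ are $a-1,p-1,\ldots,p-1$. By Steinberg's tensor product theorem \cite[II.3.17]{jantzen}, the simple module of highest weight $N-1$ has dimension $ap^i$. So $W_N$ is simple, hence self-dual.
\end{proof}

\begin{lemma}\label{basis}
The elements $[N](t+t^{-1})^c$ with $N\in\cN$ and $0\leq c<q_N$ form a $\Z$-basis of the Laurent polynomials invariant under $t\mapsto t^{-1}$.
\end{lemma}
\begin{proof}
This element is monic of degree $N-1+c$. The successor of $N$ in $\cN$ is $N+q_N$, so every nonnegative degree occurs exactly once.
\end{proof}

\section{Computing the derived indecomposables of divided power modules}\label{modules}

\begin{definition}
The \emph{spherical divided power algebra} is $\bG:=\bP(S^2[2])$. The \emph{derived indecomposables} of a weighted $\bG$-module $A$ are $Q(A):=\Sph\otimes_{\bG}A$.
\end{definition}

The ring $\bG$ is pure, with $\Sph^{2j}$ in weight $2j$. Multiplication of monic polynomials of degrees $i$ and $j$ is a map of degree $\binom{i+j}{i}$. So the $\Z_{(p)}$-homology of $\bG$ is a divided power algebra, and $H_*(\bG)=\Gamma$.

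The pinch map $S^2\to S^2\vee S^2$ induces a ring map $\bG\to\bG\otimes\bG$. We use it to regard the tensor product of two $\bG$-modules as a $\bG$-module. On $\Z_{(p)}$-homology this ring map is determined by the primitive class $\gamma_1$, so it induces the coproduct of $\Gamma$. The pinch map followed by either projection is homotopic to the identity, so $A\otimes\Sph\simeq A$ as modules.

We will use the \emph{weight filtration} of a module $A$, whose terms are the submodules consisting of all weights $\geq w$. Its subquotients are the $A(w)[w]$, with the ring acting through its augmentation.

\subsection{Rigidity}

\begin{proposition}\label{lifting}
Let $A$ and $A'$ be bounded pure $\bG$-modules with $\Ext^s_\Gamma(H_*A,H_*A')=0$ for all $s>0$. Then every map $H_*A\to H_*A'$ of weighted $\Gamma$-modules is induced by a map of $\bG$-modules.
\end{proposition}
\begin{proof}
Let $F$ be the spectrum of weight preserving module maps from $A$ to $A'$. By the bar resolution, $F$ is the totalization of the cosimplicial spectrum
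$$F^s=\prod_w\Map\big((\bG^{\otimes s}\otimes A)(w),A'(w)\big).$$
By purity and boundedness, $F^s$ is a finite sum of copies of $\Sph^0$, and $H_0(F^s)=\mathrm{Hom}(\Gamma^{\otimes s}\otimes H_*A,H_*A')$.

The normalized terms are obtained by replacing $\bG$ with its part of positive weight. They vanish for large $s$, because $A$ and $A'$ are bounded. So the totalization tower is finite, $F$ is a finite spectrum, and
$$H_{-s}(F)\cong\Ext^s_\Gamma(H_*A,H_*A').$$
By hypothesis this homology is concentrated in degree $0$. Hence $F$ is a sum of copies of $\Sph^0$, and the Hurewicz map $\pi_0F\to H_0F$ is onto. This Hurewicz map sends a module map to its effect on homology, as one sees by projecting to $F^0$.
\end{proof}

\begin{corollary}\label{rigid}
Two bounded pure $\bG$-modules with tilting homology and the same character are equivalent.
\end{corollary}
\begin{proof}
By Proposition \ref{tilting}, their homologies are isomorphic and Proposition \ref{lifting} applies. A lift of the isomorphism is, in each weight, a mod $p$ homology isomorphism between finite spectra. It is therefore an equivalence.
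\end{proof}

\subsection{Truncations and James--Hopf maps}
Let $\bW_N$ be the quotient of $\bG$ by its submodule of weights $\geq 2N$. It is bounded and pure, and $H_*(\bW_N\sh{1-N})=W_N$. To compute $Q(\bW_N)$ for $N\in\cN$, we use a dual form of the classical James--Hopf map.

\begin{construction}\label{hopf}
Let $q$ be a power of $p$. Let $\bG'$ be the ring $\bC(S^1;2q-1)$, with weights rescaled so that each point has weight $2q$. Its part of weight $2ql$ is the one-point compactification of
$$\{t_1<\cdots<t_l\}\times(\R^{2q-1})^l,$$
which is $S^{2ql}$. The product of the parts with $i$ and $j$ points has degree $\binom{i+j}i$. Indeed, every shuffle contributes $+1$, because each point has an even number of coordinates. So $\bG'$ is pure, and its homology is a divided power algebra $\Gamma'$ with basis $\gamma'_l$ in weight $2ql$.

By Lemma \ref{colimits}, we may identify $\bG$ with $\bC(S^1;1)$, where each point has weight $2$. A configuration of $q$ points $t_1<\cdots<t_q$ in $\R$ with labels in $\R$ is determined by $t_1$, by the logarithms of the $q-1$ gaps, and by the $q$ labels. This identifies the weight $2q$ part of the underlying monoid with $S^1\wedge S^{2q-1}$, where the first coordinate is $t_1$.

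The identification extends to a monoid map out of $\Com((S^1\wedge S^{2q-1})[2q])$. Two configurations with the same $t_1$ collide, so their product is the base point. The map therefore descends to a map of augmented weighted $\mathbb E_\infty$-rings
$$\theta\colon\bG'\longrightarrow\bG.$$
\end{construction}

With suitable orientations we have $\theta_*\gamma_1'=\gamma_q$. Computing in $\Z_{(p)}$-homology, which is torsion-free, we find
$$\theta_*\gamma'_l=\frac{(ql)!}{(q!)^l\,l!}\,\gamma_{ql}.$$
The coefficient is prime to $p$ by Legendre's formula. By Lucas' theorem, $\gamma_{ql}\gamma_i=\gamma_{ql+i}$ in $\Gamma$ for $0\leq i<q$. Hence $\Gamma$ is a free $\Gamma'$-module with basis $\gamma_0,\ldots,\gamma_{q-1}$.

\begin{proposition}\label{truncation}
Let $N\in\cN$ and $q=q_N$. Then
$$Q(\bW_N)^\vee(w)\simeq\begin{cases}\Sigma^{w-2j-\epsilon}\,\BG(j)&\text{if }w=2pqj+2\epsilon N\text{ with }j\geq 0,\ \epsilon\in\{0,1\},\\ 0&\text{otherwise.}\end{cases}$$
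In particular, $Q(\bW_N)$ is concentrated in weights divisible by $2q$.
\end{proposition}
\begin{proof}
Write $N=aq$. Set $Q'=\Sph\otimes_{\bG'}(-)$, and let $\bW'_a$ be the quotient of $\bG'$ by its weights $\geq 2qa$. By the freeness just noted,
$$H_*(\bG\otimes_{\bG'}\bW_a')=\Gamma/(\gamma_j:j\geq N).$$
So $\bG\otimes_{\bG'}\bW'_a$ vanishes in weights $\geq 2N$, and the map to it from $\bG$ is an equivalence in lower weights. It is therefore equivalent to $\bW_N$, and
$$Q(\bW_N)\simeq Q'(\bW'_a).$$
The right hand side is concentrated in the weights $2ql$ with $l\geq 0$.

We first compute $Q'(\Sph)$. By Lemma \ref{colimits}, it is $\bC(S^2;2q-1)$ with rescaled weights. For $w=2ql$, Proposition \ref{duality} gives
$$Q'(\Sph)^\vee(w)\simeq\Sigma^{4ql}B_l(\R^2;\Sph^{-2q-1})\simeq\Sigma^{w-2l}B_l(\R^2;\Sph^1).$$
By (\ref{planesplit}), this is $\Sigma^{w-2j-\epsilon}\BG(j)$ if $l=pj+\epsilon$ with $\epsilon\in\{0,1\}$, and it is zero otherwise.

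Next we find the weights in which $Q'(\bW_a')$ can be nonzero. Put $z=\gamma_1'$. We have $\Gamma'=\Fp[z]/z^p\otimes\Gamma''$, where $\Gamma''$ is spanned by the $\gamma'_{pi}$. Since $a<p$, we have $H_*\bW'_a=\Fp[z]/z^a\otimes\Fp$. Hence
$$\Tor^{\Gamma'}(\Fp,H_*\bW'_a)\cong\Tor^{\Fp[z]/z^p}(\Fp,\Fp[z]/z^a)\otimes\Tor^{\Gamma''}(\Fp,\Fp).$$
The first factor is computed by the periodic resolution with differentials $z^a$ and $z^{p-a}$. By the K\"unneth spectral sequence, $Q'(\bW'_a)$ vanishes in weight $2ql$ unless $l\equiv 0$ or $a$ modulo $p$.

Finally, the weight filtration of $\bW'_a$ induces a finite filtration of $Q'(\bW'_a)$ with subquotients $Q'(\Sph)\sh{2qi}$ for $0\leq i\leq a-1$. The $i$th subquotient vanishes in weight $2ql$ unless $l-i\equiv 0$ or $1$ modulo $p$. Note that $a-1\leq p-2$. So for $l=pj$ only $i=0$ contributes, and for $l=pj+a$ only $i=a-1$ contributes. In each case, that weight of $Q'(\bW'_a)$ is equivalent to the single contributing subquotient. The computation of $Q'(\Sph)$ now gives the result.
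\end{proof}

\subsection{Modules with tilting homology}

\begin{proposition}\label{window}
Let $N\in\cN$ and $0\leq c<q_N$. There is an equivalence of weighted spectra
$$Q(\bW_N\otimes\bW_2^{\otimes c})\simeq\bigoplus_{i=0}^cQ(\bW_N)\sh{2i}^{\oplus\binom ci}.$$
\end{proposition}
\begin{proof}
The weight filtration of $\bW_2^{\otimes c}$ has subquotients $\Sph\sh{2i}^{\oplus\binom ci}$ for $0\leq i\leq c$. Applying the exact functor $Q(\bW_N\otimes-)$, we obtain a finite filtration of the left hand side whose subquotients are the summands on the right.

By Proposition \ref{truncation}, the $i$th subquotient is concentrated in weights congruent to $2i$ modulo $2q_N$. These residues are distinct because $c<q_N$. So at most one subquotient is nonzero in each weight, and there is no extension problem.
\end{proof}

\begin{theorem}\label{Qtilting}
Let $A$ be a bounded pure $\bG$-module with tilting homology. Write its character as $\sum_{N\in\cN}[N]P^A_N(t)$, where $P^A_N$ is invariant under $t\mapsto t^{-1}$ and has degree less than $q_N$. Then
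$$Q(A)^\vee(w)\simeq\bigoplus_{j\geq0}\ \bigoplus_{\epsilon\in\{0,1\}}\Big(\Sigma^{w-2j-\epsilon}\,\BG(j)\Big)^{\oplus m_A(w,j,\epsilon)},$$
where the nonnegative integers $m_A(w,j,\epsilon)$ are given by
$$\sum_wm_A(w,j,\epsilon)\,t^w=\sum_{N\in\cN}P^A_N(t)\,t^{1+(2\epsilon-1)N+2pq_Nj}.$$
\end{theorem}
\begin{proof}
For $N\in\cN$ and $0\leq c<q_N$, set
$$A_{N,c}=(\bW_N\otimes\bW_2^{\otimes c})\sh{1-N-c}.$$
Its homology is $W_N\otimes W_2^{\otimes c}$, which is tilting by Proposition \ref{tilting}. Its character is $[N](t+t^{-1})^c$. By Propositions \ref{truncation} and \ref{window}, the spectrum $Q(A_{N,c})^\vee$ has the asserted form, with multiplicities given by
$$t^{1-N-c}(1+t^2)^c\,t^{2pq_Nj+2\epsilon N}=(t+t^{-1})^c\,t^{1+(2\epsilon-1)N+2pq_Nj}.$$
Thus the theorem holds for the modules $A_{N,c}$ and their finite sums.

For a general $A$, Lemma \ref{basis} expresses the character of $A$ as an integer combination of the characters of the $A_{N,c}$. Separating positive and negative coefficients, we find finite sums $A^+$ and $A^-$ of modules $A_{N,c}$ such that $A\oplus A^-$ and $A^+$ have the same character. By Corollary \ref{rigid}, these two modules are equivalent. Hence
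$$Q(A)^\vee(w)\oplus Q(A^-)^\vee(w)\simeq Q(A^+)^\vee(w).$$
For fixed $w$, the spectra $\Sigma^{w-2j-\epsilon}\BG(j)$ have their bottom classes in distinct degrees, so they are pairwise inequivalent. By Lemma \ref{KS}, the spectrum $Q(A)^\vee(w)$ is a sum of them, with multiplicities $m_{A^+}-m_{A^-}$. The asserted formula is linear in the character, so it holds for $A$.
\end{proof}

\section{Application to labeled configuration spaces of surfaces}\label{surfaces}

\subsection{Reduction to a finite module}
The one-point compactification of $\Sigma_{g,1}$ is the closed surface $\Sigma_g$. Let $L=\bigvee^{2g}S^1$ be its $1$-skeleton, with the standard homology basis $a_1,b_1,\ldots,a_g,b_g$. There is a Puppe sequence
\begin{equation}\label{puppe}
S^1\xrightarrow{\ \alpha\ }L\longrightarrow\Sigma_g\xrightarrow{\ \kappa\ }S^2\xrightarrow{\ \Sigma\alpha\ }\Sigma L,
\end{equation}
in which $\Sigma\alpha$ is nullhomotopic because $\alpha$ is a product of commutators.

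\begin{construction}
Set $\bL:=\bP(L[1])\simeq\bP(S^1[1])^{\otimes 2g}$. It is bounded and pure, and its homology is the exterior algebra on the $a_i$ and $b_i$. The space $\rSP^2(L)$ is homotopy equivalent to a wedge of $2$-spheres. Choose a pointed map $f\colon S^2\to\rSP^2(L)$ representing the integral class $2\sum_ia_ib_i$. It extends to a ring map $\bG\to\bL$, which makes $\bL$ a $\bG$-module.
\end{construction}

\begin{lemma}\label{exterior}
The homology of $\bL\sh{-g}$ is a tilting module with character $(t+2+t^{-1})^g$.
\end{lemma}
\begin{proof}
The $\Z_{(p)}$-homology of $\bL$ is torsion-free, so the image of $\gamma_j$ is determined by that of $\gamma_1$. It is
$$2^j\sum_{i_1<\cdots<i_j}(a_{i_1}b_{i_1})\cdots(a_{i_j}b_{i_j}).$$
Thus $H_*\bL$ is the tensor product of the $\Gamma$-modules $\Lambda(a_i,b_i)$, on which $\gamma_1$ acts by $2a_ib_i$ and the higher $\gamma_j$ act by zero. Since $p$ is odd, each factor becomes $W_2\oplus W_1\oplus W_1$ after lowering weights by one. The lemma follows from Proposition \ref{tilting}.
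\end{proof}

This tilting module is familiar from Howe duality between $SL_2$ and $Sp_{2g}$ \cite{ar}.

\begin{lemma}\label{free}
There is an equivalence of $\bL$-modules $\bP(\Sigma_g[1])\simeq\bL\otimes\bigoplus_{i\geq 0}\Sph^{2i}[i]$.
\end{lemma}
\begin{proof}
Filter $\Com(\Sigma_g[1])$ by the $\Com(L[1])$-submodules $F_i$ of tuples with at most $i$ entries in the open $2$-cell. Then
$$F_i/F_{i-1}\cong\Com(L[1])\wedge\rSP^i(S^2)[i]$$
is the free module on $S^{2i}[i]$.

The weight $i$ part of $\Com(\Sigma_g[1])$ lies in $F_i$. It is $U^+$ for the smooth variety $U=\SP^i(\Sigma_{g,1})$. By Atiyah duality and Lemma \ref{tangent}, we have $\Sigma^\infty U^+\simeq\Sigma^{2i}\D(U_+)$. The dual of $U\to *$ therefore gives a map $\phi_i\colon\Sph^{2i}\to\Sigma^\infty U^+$ that represents a unit multiple of the fundamental class. Its composite with the collapse $U^+\to\rSP^i(S^2)$ is an equivalence.

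The $\phi_i$ extend to a map of $\bL$-modules $\bL\otimes\bigoplus_i\Sph^{2i}[i]\to\bP(\Sigma_g[1])$. This map respects the filtrations by $i$ and is an equivalence on subquotients. The filtrations are finite in each weight, so it is an equivalence.
\end{proof}

The next result lifts the additive content of \cite[Theorem B]{bs} to spectra. A related product decomposition of the space of based maps $\Sigma_g\to S^2$ goes back to \cite{ccmm}.

\begin{proposition}\label{reduction}
For $b\geq 1$, there is an equivalence of weighted spectra
$$\bC(\Sigma_{g,b}^+)\simeq Q(\bL)\otimes K\otimes\bigoplus_{i\geq0}\Sph^{2i}[i],$$
where $K$ is pure with character $(1-t)^{-(b-1)}(1-t^2)^{-2g}$.
\end{proposition}
\begin{proof}
We have $\Sigma_{g,b}^+\simeq\Sigma_g\vee\bigvee^{b-1}S^1$. The ring $\bC(S^1)$ is pure with character $(1-t)^{-1}$, since $B_k(\R)\cong\R^k$. By Lemma \ref{colimits}, we may assume $b=1$.

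Consider the diagonal $\Delta\colon\Sigma_g\to\rSP^2(\Sigma_g)$. Its target is simply connected, because every based loop lifts to a based loop in the simply connected space $\Sigma_g\wedge\Sigma_g$. So $\Delta$ is nullhomotopic on $L$, and it factors up to homotopy through $\kappa$.

For a suitable orientation, the diagonal class in $H_2(\Sigma_g\wedge\Sigma_g;\Z)$ is $\sum_i(a_i\otimes b_i-b_i\otimes a_i)$. Its image in $H_2(\rSP^2(\Sigma_g);\Z)$ is $2\sum_i a_ib_i$. By the Hurewicz theorem, $\Delta$ is homotopic to the composite
$$\Sigma_g\xrightarrow{\ \kappa\ }S^2\xrightarrow{\ f\ }\rSP^2(L)\longrightarrow\rSP^2(\Sigma_g).$$
Hence the ring map in Theorem \ref{presentation} factors up to homotopy as
$$\bP(\Sigma_g[2])\longrightarrow\bG\longrightarrow\bL\longrightarrow\bP(\Sigma_g[1]).$$
That theorem, together with Lemma \ref{colimits} applied to (\ref{puppe}), gives
$$\bC(\Sigma_g)\simeq\bP(\Sigma_g[1])\otimes_{\bG}\big(\bG\otimes_{\bP(\Sigma_g[2])}\Sph\big)\simeq\bP(\Sigma_g[1])\otimes_{\bG}\bP(\Sigma L[2]).$$

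Set $K=\bP(\Sigma L[2])\simeq\bG^{\otimes 2g}$, which is pure with character $(1-t^2)^{-2g}$. The ring map $\bG\to K$ is induced by the nullhomotopic map $\Sigma\alpha$, so it factors through the augmentation. Therefore $\bC(\Sigma_g)\simeq Q(\bP(\Sigma_g[1]))\otimes K$. Since $\bG$ acts on $\bP(\Sigma_g[1])$ through $\bL$, Lemma \ref{free} completes the proof.
\end{proof}

\subsection{The splitting}

\begin{proof}[Proof of Theorem \ref{main}]
Set $M=\Sigma_{g,b}$. By the periodicity in Proposition \ref{duality}, it suffices to treat one even and one odd value of $r$.

(1). We take $r=0$. Note that $(\Sph^{2i}[i])^\vee=\Sph^0[i]$. Propositions \ref{duality} and \ref{reduction} give
$$\Sigma^\infty_+B_k(M)\simeq\bC(M^+)^\vee(k)\simeq\bigoplus_{w\leq k}\big(Q(\bL)^\vee\otimes K\big)(w).$$
By Lemma \ref{exterior}, Theorem \ref{Qtilting} applies to $A=\bL\sh{-g}$, and $P^A_N$ is the polynomial $P_N$ of (\ref{PN}). We have $Q(\bL)^\vee\otimes K\simeq Q(A)^\vee\otimes K\sh g$.

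The shift $\sh u$ takes a summand $\Sigma^{w-2j-\epsilon}\BG(j)$ of weight $w$ to a summand $\Sigma^{w+u-2j-\epsilon}\BG(j)$ of weight $w+u$. So tensoring with the pure spectrum $K\sh g$ multiplies the generating function of Theorem \ref{Qtilting} by the character $t^g(1-t)^{-(b-1)}(1-t^2)^{-2g}$. This is the stated formula.

(2). We take $r=-3$. Put $c=2g+b-1$. By (\ref{puppe}), we have $M^+\wedge S^1\simeq S^3\vee\bigvee^cS^2$. Lemma \ref{colimits} gives
$$\bC(M^+;1)\simeq\bP(S^3[1])\otimes\bP(S^2[1])^{\otimes c}\simeq\bC(S^2;1)\otimes\bP(S^2[1])^{\otimes c}.$$
The last factor consists of $n(i)$ copies of $\Sph^{2i}$ in weight $i$. Dualizing with Proposition \ref{duality}, we obtain
$$B_k(M;\Sph^{-3})\simeq\bigoplus_l\Big(\Sigma^{-2(k-l)}\,\Sigma^{-4l}B_l(\R^2;\Sph^1)\Big)^{\oplus n(k-l)}.$$
By (\ref{planesplit}), only $l=pj+\epsilon$ contributes, and the spectrum in parentheses is then $\Sigma^{-2k-2j-\epsilon}\BG(j)$.
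\end{proof}

\section{Morava $K$-theory and example computations}\label{applications}

\subsection{Morava $K$-theory}
Let $K(h)$ be Morava $K$-theory of height $h\geq 1$. The first possible differential in its Atiyah--Hirzebruch spectral sequence is given by the Milnor primitive $Q_h$. By the Snaith splitting, the algebra (\ref{plane}) is the homology of $\Omega^2S^3$.

\begin{theorem}\cite{yam}\label{yamaguchi}
The Atiyah--Hirzebruch spectral sequence for $K(h)_*(\Omega^2S^3)$ collapses after the differential given by $Q_h$. Its $E^\infty$-page is
$$K(h)_*\otimes\Lambda(x_0,\ldots,x_h)\otimes\Fp[y_1,y_2,\ldots]/(y_1^{p^h},y_2^{p^h},\ldots).$$
\end{theorem}

\begin{corollary}\label{morava}
For $b\geq 1$, the Atiyah--Hirzebruch spectral sequence for $K(h)_*(B_k(\Sigma_{g,b};\Sph^r))$ collapses after the differential given by $Q_h$. For $r$ even,
$$\sum_{k\geq 0}\dim_{K(h)_*}K(h)_*\big(B_k(\Sigma_{g,b};\Sph^r)\big)\,t^k=\frac{t^{g+1}}{(1-t)^{b}(1-t^2)^{2g}}\sum_{N\in\cN}(t^N+t^{-N})P_N(t)\prod_{i=1}^h\frac{1+t^{2q_Np^i}}{1-t^{2q_Np^i}}.$$
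\end{corollary}
\begin{proof}
Each $\BG(j)$ is a shifted stable summand of $\Omega^2S^3$. So the first assertion follows from Theorems \ref{main} and \ref{yamaguchi}. Counting the monomials of weight $pj$ in Theorem \ref{yamaguchi} gives
$$\sum_{j\geq0}\dim_{K(h)_*}K(h)_*(\BG(j))\,u^j=\prod_{i=0}^{h-1}(1+u^{p^i})\prod_{i\geq 0}\frac{1-u^{p^{i+h}}}{1-u^{p^i}}=\prod_{i=0}^{h-1}\frac{1+u^{p^i}}{1-u^{p^i}}.$$
Now apply Theorem \ref{main}(1). The sum over $j$ produces this series at $u=t^{2pq_N}$. The sum over $\epsilon$ produces $t^N+t^{-N}$, and the sum over $w\leq k$ produces a factor $(1-t)^{-1}$.
\end{proof}

\subsection{Mapping spaces and the closed torus}

\begin{corollary}\label{mapping}
For $n\geq 3$, the spectrum $\Sigma^\infty_+\Map_*(\Sigma_g,S^n)$ is $p$-locally a sum of suspensions of the spectra $\BG(j)$.
\end{corollary}
\begin{proof}
By \cite{bod}, it is equivalent to $\bigoplus_{k\geq0}B_k(\Sigma_{g,1};\Sph^{n-2})$. Theorem \ref{main} gives the splitting and its multiplicities.
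\end{proof}

\begin{corollary}\label{torus}
Let $\Sigma_1$ be the closed torus and suppose that $p\nmid k$. Then $B_k(\Sigma_1;\Sph^r)$ is $p$-locally a finite sum of suspensions of the spectra $\BG(j)$.
\end{corollary}
\begin{proof}
Translating the last point to the origin identifies the $k$-fold cover $\Conf_k(\Sigma_1)/\mathfrak S_{k-1}$ of $B_k(\Sigma_1)$ with $\Sigma_1\times B_{k-1}(\Sigma_{1,1})$. The transfer followed by the projection is multiplication by $k$ on homology. Hence $B_k(\Sigma_1;\Sph^r)$ is a retract of
$$\Sigma^\infty_+\Sigma_1\otimes\Sph^r\otimes B_{k-1}(\Sigma_{1,1};\Sph^r).$$
The first factor is a sum of spheres, so Theorem \ref{main} and Lemma \ref{KS} apply.
\end{proof}

\subsection{Example computations: genus one and genus three}

\begin{example}
For the once-punctured torus we have $t+2+t^{-1}=[2]+2[1]$. Thus, for every odd $p$,
$$\sum_wm(w,j,\epsilon)\,t^w=\frac{t^{2pj}\,(t^{4\epsilon}+2t^{1+2\epsilon})}{(1-t^2)^2}.$$
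The spectrum $\Sigma^\infty_+B_k(\Sigma_{1,1})$ is a sum of spheres for $k<2p$. For $k=2p$ it has one further summand, the Moore spectrum $\Sigma^{2p-2}\Sph/p$. Corollary \ref{morava} becomes
$$\sum_{k\geq0}\dim_{K(h)_*}K(h)_*\big(B_k(\Sigma_{1,1})\big)\,t^k=\frac{1+2t+2t^3+t^4}{(1-t)(1-t^2)^2}\prod_{i=1}^h\frac{1+t^{2p^i}}{1-t^{2p^i}}.$$
\end{example}

\begin{example}
In higher genus the polynomials $P_N$ depend on the prime. For $g=3$ and $p\geq 5$, the expansion (\ref{PN}) is $[4]+6[3]+14[2]+14[1]$. For $g=p=3$ it is
$$(t+2+t^{-1})^3=[3]\,(t+6+t^{-1})+13\,[2]+14\,[1].$$
In the latter case, with $b=1$, we obtain
$$\sum_wm(w,j,\epsilon)\,t^w=\frac{(1+6t+t^2)\,t^{6\epsilon+18j}+13\,t^{2+4\epsilon+6j}+14\,t^{3+2\epsilon+6j}}{(1-t^2)^6}.$$
So $\Sigma^\infty_+B_k(\Sigma_{3,1})$ is $3$-locally a sum of spheres for $k\leq 7$. For $k=8$, it is a sum of spheres and thirteen copies of $\Sigma^6\Sph/3$.
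\end{example}

\begin{thebibliography}{99}
\bibitem{ar} A.~M. Adamovich and G.~L. Rybnikov, \emph{Tilting modules for classical groups and Howe duality in positive characteristic}, Transform. Groups \textbf{1} (1996).
\bibitem{atiyah} M.~F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. \textbf{11} (1961).
\bibitem{bs} A.~Bianchi and A.~Stavrou, \emph{Homology of configuration spaces of surfaces modulo an odd prime}, arXiv:2307.08664.
\bibitem{bod} C.-F. B\"odigheimer, \emph{Stable splittings of mapping spaces}, in Lecture Notes in Math. 1286, Springer, 1987.
\bibitem{bc} C.-F. B\"odigheimer and F.~R. Cohen, \emph{Rational cohomology of configuration spaces of surfaces}, in Lecture Notes in Math. 1361, Springer, 1988.
\bibitem{bct} C.-F. B\"odigheimer, F.~R. Cohen and L.~Taylor, \emph{On the homology of configuration spaces}, Topology \textbf{28} (1989).
\bibitem{bhk} L.~Brantner, J.~Hahn and B.~Knudsen, \emph{The Lubin--Tate theory of configuration spaces: I}, J. Topol. \textbf{17} (2024).
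\bibitem{bp} E.~H. Brown and F.~P. Peterson, \emph{On the stable decomposition of $\Omega^2S^{r+2}$}, Trans. Amer. Math. Soc. \textbf{243} (1978).
\bibitem{cz} M.~Chen and A.~Y. Zhang, \emph{Mod $p$ homology of unordered configuration spaces of surfaces}, arXiv:2208.10293.
\bibitem{ccmm} F.~R. Cohen, R.~L. Cohen, B.~M. Mann and R.~J. Milgram, \emph{Divisors and configurations on a surface}, in Contemp. Math. 96, Amer. Math. Soc., 1989.
\bibitem{clm} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.
\bibitem{rcohen} R.~L. Cohen, \emph{Odd primary infinite families in stable homotopy theory}, Mem. Amer. Math. Soc. \textbf{30} (1981), no.~242.
\bibitem{hk} D.~J. Hunter and N.~J. Kuhn, \emph{Characterizations of spectra with $\mathcal U$-injective cohomology which satisfy the Brown--Gitler property}, Trans. Amer. Math. Soc. \textbf{352} (2000).
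\bibitem{ir} N.~Idrissi and V.~Roca i Lucio, \emph{Odd-primary torsion in the homology of unordered configurations on the torus}, arXiv:2607.23459.
\bibitem{jantzen} J.~C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.
\bibitem{knudsen} B.~Knudsen, \emph{Higher enveloping algebras}, Geom. Topol. \textbf{22} (2018).
\bibitem{lurie} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.
\bibitem{rw} O.~Randal-Williams, \emph{Configuration spaces as commutative monoids}, with an appendix with Q.~P. Ho, arXiv:2306.02345.
\bibitem{yam} A.~Yamaguchi, \emph{Morava $K$-theory of double loop spaces of spheres}, Math. Z. \textbf{199} (1988).
\bibitem{zhang} A.~Y. Zhang, \emph{Quillen homology of spectral Lie algebras with application to mod $p$ homology of labeled configuration spaces}, arXiv preprint, 2021.
\end{thebibliography}

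\end{document}
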